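\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfd}{\mathsf d}
\newcommand{\cut}[1]{{|_{#1}}}

\title{A Complete Topological Invariant for Atmospheric River Life Cycles Using Framed Braidoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atmospheric Rivers (ARs) form, decay, split and merge while moving past one another. A recent framework encodes their centroid tracks and moisture content as framed braids, but it applies only to filaments that survive an entire time window. Framed braidoids were proposed for the general case, without a way of deciding when two of them are equal.

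We solve this problem. For framed braidoids with any number of births, deaths, splits and merges, we construct a normal form that is computable in polynomial time. Two diagrams have the same normal form exactly when they are isotopic. In particular, the isotopy problem for the braidoids of G\"ug\"umc\"u and Lambropoulou is in~P. We also correct the rule used to assign crossing signs to AR tracks. For tracks with births and deaths, we bound the position and timing errors under which the invariant cannot change.
\end{abstract}

\section{Introduction}

Most of the water vapor that crosses the midlatitudes toward the poles travels in narrow corridors known as Atmospheric Rivers (ARs) \cite{ZN}. Tracking algorithms follow these corridors from genesis to decay \cite{GW}. Several are often present at once, and their number changes from day to day. A description of their interaction therefore has to record both how the tracks move around one another and where they begin and end.

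Diamantis \cite{Dia} introduced a topological description in which centroid tracks are the strands of a braid and moisture load supplies a framing. That construction keeps a fixed set of filaments throughout each window, and it does not classify episodes up to equivalence. It identifies \emph{framed braidoids} as the appropriate setting for finite lifetimes and leaves their algebra and invariants open. Braidoids are due to G\"ug\"umc\"u and Lambropoulou \cite{GL}, and Albeladi and Lambropoulou \cite{AL} have since described them by generators and relations. A presentation does not by itself decide whether two words are equal, and to our knowledge no algorithm for this has been given.

The closest algorithmic results are those of Delpeuch and Vicary. They solve the equivalence problem for planar diagrams without crossings \cite{DV1}. They also show that it is at least as hard as unknot recognition when crossings are present and strands may slide over arbitrary vertices \cite{DV2}. Braidoids fall under neither result, since they have crossings but no strand may slide over an endpoint.

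In this work we classify framed braidoids, allowing splits and merges as well as any number of endpoints. Section~\ref{sec:background} gives the precise definitions.

\begin{theorem}\label{thm:main}
Let $W$ be a framed braidoid word with $n$ initial strands, $k$ births, deaths, splits and merges, and $\ell$ crossings and unit twists. A word $N(W)$ can be computed in time polynomial in $n+k+\ell$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $N(W)$ is isotopic to $W$;
\item $W$ and $W'$ are isotopic if and only if $N(W)$ and $N(W')$ agree letter for letter.
\end{enumerate}
\end{theorem}

The difficulty is that isotopy can change the order of the events. Whether two events can be reordered is not visible in a given diagram, because removable crossings may lie between them. Reordering also need not terminate, since two short filaments can circle each other forever. We address both problems with a graph that records every gap between the strands, including gaps hidden by removable crossings. Its cycles locate the detached clusters of filaments. Once these are removed, its paths determine which event can be placed first.

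\smallbreak
Section~\ref{sec:background} sets up words and exchanges of events. Section~\ref{sec:faces} develops the face graph, and Section~\ref{sec:normal} uses it to prove Theorem~\ref{thm:main}. Section~\ref{sec:data} explains how to pass from AR tracks to words. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:discussion} discusses interpretation and limitations.

\section{Framed Braidoids: Mathematical Background}\label{sec:background}

\subsection{Life-cycle diagrams}

Time increases downward in all diagrams, and words are read from left to right.

\begin{definition}
A \emph{diagram} is a finite graph drawn in a horizontal strip. Its edges, called \emph{strands}, descend monotonically and end on the boundary of the strip or at \emph{events}. An event has $a$ incoming and $b$ outgoing strands, and is one of the following:
\[
\text{birth }\sfb:(0,1),\qquad \text{death }\sfd:(1,0),\qquad \text{split }\mathsf s:(1,2),\qquad \text{merge }\mathsf m:(2,1).
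\]
Away from events, strands meet only at transverse crossings with over/under information. They may carry twist marks $\tau^{\pm1}$.

\emph{Isotopy} is generated by planar deformations through such diagrams, monotone Reidemeister moves of types 2 and 3, sliding a twist through a crossing, and cancelling opposite twists. A \emph{framed braidoid} is an isotopy class of diagrams.
\end{definition}

Events may move and overtake one another in time. No strand passes over or under an event, and no twist escapes through one. For births and deaths these are the forbidden moves of \cite{Dia}, and we impose the same rules on splits and merges. The braidoids of \cite{GL} have one birth, one death and no twists.

\subsection{Words and relations}

Let $FB_n=\mathbb Z^n\rtimes B_n$ be the framed braid group, with generators $\sigma_i,\tau_i$ \cite{KS}. The framing vector and the Garside normal form give a normal form in $FB_n$. It is computable in time polynomial in $n$ and the word length \cite[Ch.~9]{Ep}.

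Write $\ot$ for juxtaposition and $1_j$ for $j$ vertical strands, omitting subscripts that are determined by the context. A \emph{word} is an expression
\[
W=\beta_0E_1\beta_1\cdots E_k\beta_k,\qquad E_i=1_{j_i}\ot e_i\ot 1_{r_i},
\]
where the $\beta_i$ are framed braids and the $e_i$ are event types. Its \emph{letters} are the $\sigma^{\pm1}$ and $\tau^{\pm1}$ in the $\beta_i$. Its \emph{tail} is $\beta_1E_2\cdots E_k\beta_k$. We use the relations of the groups $FB_n$, the \emph{slides}
\begin{equation}\label{eq:slide}
(u\ot1_a\ot v)(1_j\ot e\ot1_r)=(1_j\ot e\ot1_r)(u\ot1_b\ot v),\qquad u\in FB_j,\ v\in FB_r,
\end{equation}
and the \emph{exchanges}
\begin{equation}\label{eq:exchange}
(1_{j+a+m}\ot e'\ot1_r)(1_j\ot e\ot1_{m+b'+r})=(1_j\ot e\ot1_{m+a'+r})(1_{j+b+m}\ot e'\ot1_r).
\end{equation}
Here $e$ has type $(a,b)$ and $e'$ has type $(a',b')$.

These relations generate isotopy, which we denote by $\sim$. To see this, regard crossings and twists as nodes too. By Joyal and Street \cite[Ch.~1]{JS}, monotone planar deformation is generated by interchanging the heights of two nodes that lie side by side. This gives \eqref{eq:slide}, \eqref{eq:exchange} and the commutation of distant letters. The remaining moves are the remaining relations of $FB_n$. Compare \cite{AL} for unframed diagrams with endpoints.

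A \emph{schedule} is a class of words modulo slides and the relations of the groups $FB_n$. It has a definite order of events. Two words with the same $E_i$ give the same schedule exactly when they differ by one slide at each event.

\paragraph{Restriction.} Suppose a set of strands contains, at each event, all or none of the incident strands. Deleting the other strands and their events gives the \emph{restriction} to this set. Restriction respects schedules and isotopy, and it never adds letters.

Let $H=FB_j\ot1_a\ot FB_r$, where $a=0$ is allowed, and let $g\in FB_{j+a+r}$. Put $\pi(g)=g_L\ot1_a\ot g_R$, where $g_L$ and $g_R$ are the restrictions to the strands ending in the first $j$ and last $r$ positions. Then $\pi(gh)=\pi(g)h$ for $h\in H$. Consequently $g\pi(g)^{-1}$ depends only on the coset $gH$, and we call it the \emph{reduced representative}. It has at most twice as many letters as $g$, and its two restrictions are trivial. Equality of cosets is thus decidable in polynomial time.

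\subsection{Exchanging events}

Suppose a schedule $x$ has a representative in which $\beta_i=1$ and $E_iE_{i+1}$ is the left side of \eqref{eq:exchange}. Let $xs_i$ be the result of substituting the right side. Thus $s_i$ moves the left-hand event to the earlier time. In an arbitrary representative, $s_i$ is defined exactly when the events have the positions shown in \eqref{eq:exchange} and
\begin{equation}\label{eq:factor}
\beta_i=(u\ot1)(1\ot v),
\end{equation}
with $u$ acting on the strands to the left of $E_i$ and $v$ on those to the right of $E_{i+1}$.

\begin{lemma}\label{lem:diamond}
Each $s_i$ is a well-defined injective partial map on schedules. Suppose $s_i$ and $s_j$ are both defined at $x$. Then $xs_is_j=xs_js_i$ if $|i-j|\ge2$, and $xs_is_js_i=xs_js_is_j$ if $|i-j|=1$, with all terms defined.
\end{lemma}

\begin{proof}
Take two representatives with $\beta_i=1$. The slides relating them at $E_i$ and $E_{i+1}$ must agree between the two events, so their common value has both forms $p\ot1_{b'}\ot v$ and $u\ot1_a\ot q$. Restricting to the strands of $p$ shows that it equals $u\ot1_a\ot w\ot1_{b'}\ot v$ for some $w\in FB_m$. Such a braid slides through the two events in either order. Hence $s_i$ is well defined, and by the same argument so is its inverse.

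If $|i-j|\ge2$, then $\beta_i$ and $\beta_j$ can be made trivial by slides at disjoint pairs of events, and the two exchanges commute.

If $j=i+1$, write $\beta_i=(u\ot1)(1\ot v)$ and $\beta_{i+1}=(u'\ot1)(1\ot v')$ as in \eqref{eq:factor}. The braid $u'$ lies to the left of $E_{i+1}$, so it commutes with $v$ and lies to the left of $E_i$. Thus $u$ and $u'$ slide above $E_i$. Likewise $v$ and $v'$ slide below $E_{i+2}$. The three events now lie side by side, and both sequences of exchanges reverse their order.
\end{proof}

\begin{lemma}\label{lem:confluence}
If the schedules $x$ and $y$ are isotopic, then $xu=yv$ for some words $u,v$ in positive powers of the $s_i$.
\end{lemma}

\begin{proof}
We have $y=xw$ for a word $w$ in the $s_i^{\pm1}$. Apply subword reversing to $w$: delete $s_i^{-1}s_i$, and replace $s_i^{-1}s_j$ by $s_js_i^{-1}$ if $|i-j|\ge2$ or by $s_js_is_j^{-1}s_i^{-1}$ if $|i-j|=1$. For every braid word this process terminates in a word $uv^{-1}$ with $u,v$ positive \cite{Deh}. By Lemma~\ref{lem:diamond}, each step leaves the word defined at $x$, with value $y$.
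\end{proof}

\section{From Words to Face Graphs}\label{sec:faces}

\subsection{Cuts}

A \emph{cut of rank $j$} on $n$ strands consists of the integer $0\le j\le n$ and a coset $g(FB_j\ot FB_{n-j})$. We denote it by $g\cut j$. It is the gap after the $j$th strand that appears in the middle when $gg^{-1}$ is inserted into a diagram. The cuts $\cut j$ are called \emph{standard}. Write $c\le c'$ if $c=g\cut i$ and $c'=g\cut j$ for a common $g$ and some $i\le j$.

\begin{lemma}\label{lem:cuts}
The relation $\le$ is a partial order preserved by $FB_n$. The map $u\cut i\mapsto(u\ot1)\cut i$ is an order isomorphism from the cuts on $j$ strands onto the cuts $\le\cut j$. If $g\cut i\le\cut j$, its preimage is $g'\cut i$, where $g'$ is the restriction of $g$ to the strands starting in the first $j$ positions. The mirror statements hold for the cuts $\ge\cut j$.
\end{lemma}

\begin{proof}
Invariance is clear, and comparable cuts of equal rank coincide. For transitivity, suppose $g\cut i\le g\cut j=h\cut j\le h\cut m$. Then $h=g(u\ot v)$ with $u\in FB_j$, and $g(1\ot v)=h(u^{-1}\ot1)$ represents all three cuts.

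If $c\le\cut j$, then $c=(u\ot v)\cut i=(u\ot1)\cut i$ for some $u\in FB_j$. Any other representative of $c$ has the form $g=(u\ot1)(p\ot q)$ with $p\in FB_i$. Restriction gives $g'=u(p\ot q')$, where $q'$ is a restriction of $q$. Hence $g'\cut i=u\cut i$, which proves bijectivity and the formula. Applying the formula to a common representative of two cuts shows that the inverse preserves order.
\end{proof}

In particular, $g\cut i\le\cut j$ holds exactly when $i\le j$ and $(g'\ot1)\cut i=g\cut i$. This can be tested in polynomial time.

\subsection{The face graph}

An event $1_j\ot e\ot1_r$ is flanked by the standard cuts $\lambda^-=\cut j$ and $\rho^-=\cut{j+a}$ just above it, and by $\lambda^+=\cut j$ and $\rho^+=\cut{j+b}$ just below it.

\begin{definition}
The \emph{face graph} $\Gamma(W)$ has levels $0,\dots,k$. The vertices at level $i$ are the cuts at the bottom of $\beta_i$, with $c$ identified with the cut $\beta_ic$ at its top. At each event, a \emph{left edge} joins every cut $\le\lambda^-$ to the cut $\le\lambda^+$ that corresponds to it under Lemma~\ref{lem:cuts}. \emph{Right edges} join the cuts $\ge\rho^-$ to the cuts $\ge\rho^+$ in the same way. The components of $\Gamma(W)$ are its \emph{faces}. The vertices at level $0$, read at the top of $\beta_0$, are the \emph{top cuts}, and their faces are the \emph{top faces}.
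\end{definition}

Slides induce isomorphisms of this graph that fix the top cuts, so it depends only on the schedule. The vertex $\lambda^-=\rho^-$ above a birth has two downward edges, and the vertex $\lambda^+=\rho^+$ below a death has two upward edges. We call this vertex the \emph{apex} of the event. In all other cases a vertex has at most one edge in each direction.

A path is \emph{vertical} if it changes level monotonically. If two vertical paths cross the same event and satisfy $V<V'$ on one side of it, then $V\le V'$ on the other side. Indeed, either they pass the event on the same side, or $V$ passes on the left and $V'$ on the right.

\begin{lemma}\label{lem:compute}
The faces that contain an apex have $O(k^2)$ vertices in total and can be computed in polynomial time. All other faces are vertical paths.
\end{lemma}

\begin{proof}
Follow the at most four edges at each apex vertically, until reaching another apex or a vertex with no continuation. This visits every vertex of these faces. Each run starts at a standard cut. Crossing $\beta_i$ multiplies the representative by $\beta_i^{\pm1}$, and crossing an event replaces it by a restriction (Lemma~\ref{lem:cuts}). A representative therefore has no more letters than the braids traversed, and all comparisons take polynomial time.
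\end{proof}

Attach an upward \emph{stub} to each top cut. At the apex of each birth, attach a downward stub between the left and right edges. The edges at a vertex then form an upper and a lower row, each ordered from left to right, and this fixes their cyclic order in the plane. A path without backtracking is called \emph{reduced}. It \emph{turns} when it enters and leaves a vertex in the same row, which can happen only at an apex. A turn has sign $+1$ if it is counterclockwise and $-1$ if it is clockwise.

\begin{definition}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A \emph{tether} is a reduced path from the stub of a top cut to the stub of a birth. Its \emph{rotation number} is the sum of the signs of its turns. The tethers from a fixed top cut are linearly ordered from left to right, as leaves of the rooted plane tree that covers the face.
\item A \emph{corridor} to an event other than a birth is a pair of vertical paths from top cuts $\lambda,\rho$ to its cuts $\lambda^-,\rho^-$, with no event passing between the two paths.
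\item An event is \emph{accessible at $(\lambda,\rho)$} if it has such a corridor, or if it is a birth with a tether of rotation number zero from $\lambda=\rho$.
\item The \emph{winding vector} of a closed path has one coordinate for each event. It counts the downward minus the upward traversals of the right edges of that event.
\end{enumerate}
\end{definition}

Corridors are computed as in Lemma~\ref{lem:compute}. The \emph{cycle rank} of a face is its first Betti number.

\subsection{The effect of an exchange}

Let $x'$ be obtained from $x$ by one exchange, and call the level between the two exchanged events the \emph{middle level}. A vertex there is a \emph{pinch} if it is the apex of both events, so that the upper one is a death and the lower one a birth. The \emph{outer side} of either event is the side facing away from the other. A path crosses a pinch \emph{diagonally} if it runs between the outer side of the death and the outer side or the stub of the birth.

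\begin{lemma}\label{lem:transport}
There is a bijection, called \emph{transport}, between the tethers of $x$ and $x'$, and between their cyclically reduced closed paths, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Vertices outside the middle level share a face in $x$ exactly when they do in $x'$. Such a face keeps its cycle rank, and its closed paths keep their winding vectors.
\item Tethers keep their ends, their rotation numbers and their left-to-right order.
\item A path gains two turns for each diagonal crossing of a pinch of $x$, and loses two for each diagonal crossing of a pinch of $x'$ by its transport. Its other turns persist.
\item An event is accessible at $(\lambda,\rho)$ in $x$ exactly when it is so in $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the braid between the two events trivial, and let $e$ be the left event and $e'$ the right one. A cut can pass both events through the gap left of $e$, the middle gap between them, or the gap right of $e'$. Form $\Gamma^*$ by replacing the middle level with one edge for each such passage. If $e$ or $e'$ is a birth, attach its stub at the upper level, between the two gaps it separates. The graph $\Gamma^*$ is the same for $x$ and $x'$. By mirror symmetry it suffices to compare it with the face graph $\Gamma$ in which $e$ comes first.

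At the middle level of $\Gamma$ we have $\rho^+(e)\le\lambda^-(e')$. A cut there that passes left of $e$ also passes left of $e'$, and one that passes right of $e'$ also passes right of $e$. Hence every middle vertex either lies on a passage through a gap or has at most one edge. Two passages share a middle vertex only at an apex. It follows that $\Gamma$ is obtained from $\Gamma^*$ by subdividing at the middle level and then doing the following.
\begin{itemize}[nosep]
\item If $e$ is a death, fold together the lower halves of the two edges flanking it.
\item If $e'$ is a birth, fold together the upper halves of its stub and the two edges flanking it.
\item Add pendant edges and isolated vertices.
\end{itemize}

Each fold identifies edges that are neighbors at a common end and have different other ends. It is therefore a homotopy equivalence, as in \cite{St}, and it respects the planar structure and the winding counts. This defines transport and proves (a) and the assertions about ends and order in (b).

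A turn between folded edges moves to the other end of the fold and keeps its sign. The only exception arises when both folds involve the same edge of the middle gap, which creates a pinch (Figure~\ref{fig:fold}). A path running down the left gap, up that edge, and down the right gap or the stub then loses two turns of opposite signs. This proves (c), the rest of (b), and (d) for births.

The two sides of a corridor satisfy $\lambda<\rho$. So a corridor passes both events exactly when it lies in a single gap, whatever their order. If it ends at one of the two events, the exchange only lengthens or shortens it by a passage alongside the other. This proves (d).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.85]
\draw (0,2)--(1,0)--(2,2)--(3,0);
\draw[dashed] (2,2)--(2,0.9);
\node at (1,0.9) {$e$}; \node at (2,0.6) {$e'$};
\node at (1.5,-0.5) {$\Gamma^*$};
\draw[->] (3.8,1)--(5.2,1);
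\draw (6,2)--(8,0); \draw (8,2)--(6,0);
\draw[dashed] (7,1)--(7,0.45);
\fill (7,1) circle (2pt);
\node at (7,1.65) {$e$}; \node at (7,0.2) {$e'$};
\node at (7,-0.5) {$\Gamma$};
\end{tikzpicture}
\caption{A death $e$ and a birth $e'$ with no strand between them. Folding produces a pinch. The dashed segment is the stub of $e'$.}
\label{fig:fold}
\end{figure}

\subsection{Splitting and straightening}

A vertical path running through a whole word divides its strands and events into a left and a right part. The next lemma turns such a path into an actual gap in the diagram.

\begin{lemma}\label{lem:split}
Let $V$ be a vertical path from the top of a word $U$ to a standard cut at its bottom. Let $U_L,U_R$ be the restrictions to its two sides, and let $g$ be the reduced representative of its top cut. Then $U$ has the same schedule as $g(U_L\ot U_R)$, with the events listed in their original order. If $V$ starts at a standard cut, then $g=1$.
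\end{lemma}

\begin{proof}
Work upward. Suppose $V$ is the standard cut $\cut m$ at the bottom of $\beta_i$, where $i\ge1$, and that it passes $E_i$ on the left. The other side is symmetric. By Lemma~\ref{lem:cuts}, $\beta_i=(u\ot1)p$, where $u$ acts to the left of $E_i$ and $p$ fixes $\cut m$. Slide $u$ above $E_i$. Now $V$ is standard at the top of level $i$ and at the bottom of level $i-1$, and we continue.

At the top, write $\beta_0=gp$ with $p$ fixing the standard cut. This gives a representative $g(U'\ot U'')$. Both restrictions of $g$ are trivial, so restricting shows that $U'$ and $U''$ have the schedules of $U_L$ and $U_R$.
\end{proof}

\begin{lemma}\label{lem:straighten}
Let $T$ be a simple tether or a simple cycle with two consecutive turns of opposite signs. In polynomial time one can find an isotopic word, with the same $\beta_0$ and no more letters, in which the transport of $T$ has two turns fewer.
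\end{lemma}

\begin{proof}
Between these turns $T$ follows a vertical path $V$, from the apex of a birth $E_\sfb$ to the apex of a later death $E_\sfd$. Opposite signs mean that the two events lie on opposite sides of $V$. By symmetry, assume that $E_\sfb$ is on the right.

Let $U$ be the subword from $E_\sfb$ to $E_\sfd$ inclusive. Both ends of $V$ are standard, so Lemma~\ref{lem:split} gives $U\sim(U_L\ot1)(1\ot U_R)$. This substitution adds no letters.

The substitution is a sequence of exchanges, each moving an event of $U_L$ above an event of $U_R$. Since $E_\sfb$ is the first event of $U_R$ and $E_\sfd$ is the last of $U_L$, these two are exchanged last. In each exchange $V$ passes through the middle gap.

Initially no other part of $T$ meets $V$. This remains true, because a fold only identifies edges that already share a vertex. If an exchange involves a pinch, the middle gap consists of one cut, so the pinch lies on $V$. Hence $T$ never crosses a pinch diagonally before an exchange. It does so after an exchange only if it turns at both ends of the middle edge, and this happens precisely at the last exchange. Now apply Lemma~\ref{lem:transport}(c).
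\end{proof}

\section{From Face Graphs to Normal Forms}\label{sec:normal}

\subsection{Detached clusters}

A word is \emph{closed} if no strand meets the top or bottom of the strip. A nonempty closed word $S$ has one top cut, whose face is its \emph{outer face}. Going down the rightmost edges and up the leftmost edges gives the \emph{outer cycle}. This closed path has exactly two turns, of equal sign, and its winding vector is $(1,\dots,1)$. We call $S$ \emph{prime} if its outer face has cycle rank one. By Lemma~\ref{lem:transport}, this is a property of the isotopy class.

To \emph{insert} $S$ at a vertex $v=g\cut j$ is to insert
\[
S^v=g(1_j\ot S\ot1)g^{-1}
\]
at that level. By \eqref{eq:slide}, the result does not depend on the choice of $g$. We need two properties of insertion.

\begin{enumerate}[label=(I\arabic*)]
\item \emph{Insertions at two vertices of one face are isotopic.} The upper end of a left edge is a cut $(u\ot1)\cut i$ with $u$ acting left of the event. Insertion there involves only strands to the left of the event, so it commutes with the event. Right edges are symmetric, and the identification of cuts across a braid is conjugation.

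\item \emph{Insertion doubles the level of $v$. The two copies of $v$ are joined by the outer face of $S$, and the two copies of any other cut comparable with $v$ are joined by a vertical path without branching. A cut incomparable with $v$ has no edge into the inserted part.} To check this, take $g=1$. The inserted part begins with a birth and ends with a death, both with apex $v$. Cuts less than or greater than $v$ pass all its events on one side. The cuts between the left and right boundaries of $S$ form a copy of $\Gamma(S)$, by Lemma~\ref{lem:cuts}, and no edge leaves this copy.
\end{enumerate}

\begin{lemma}\label{lem:cluster}
If the face of a top cut $c$ contains a cycle, then $W\sim S^cW'$ for some nonempty closed word $S$.
\end{lemma}

\begin{proof}
Among all words isotopic to $W$ and all simple cycles in the face of $c$, choose a cycle $Z$ with the fewest turns.

All turns of $Z$ have the same sign. Otherwise Lemma~\ref{lem:straighten} would produce a nontrivial cyclically reduced closed path with fewer turns. A shortest closed subpath of it is a simple cycle with no more turns. Indeed, closing the subpath creates at most one turn, and the discarded part, if nonempty, contains a turn. This contradicts minimality.

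We next show that $Z$ has only two turns. Let $E_\sfb$ be the latest birth at which it turns, and let $V_L<V_R$ be the vertical segments of $Z$ descending from there. Since all signs agree, $V_L$ ends on the left of a death and $V_R$ ends on the right of a death. Suppose these deaths differ, and by symmetry that $V_L$ ends first.

Let $V'$ be the other segment of $Z$ at that death. Since $V_R>V_L$, the segment $V_R$ passes this death on the right. As $Z$ is simple, $V_L<V'<V_R$ just above the death, and these strict inequalities persist upward. No edge at $E_\sfb$ arrives strictly between $V_L$ and $V_R$. Hence $V'$ turns at a birth later than $E_\sfb$, which is a contradiction.

Thus $V_L$ and $V_R$ end at the same death $E_\sfd$. Applying Lemma~\ref{lem:split} to both paths writes the subword from $E_\sfb$ to $E_\sfd$ as $U_L\ot S\ot U_R$. Here $S$ is closed and contains both events. Move the events of $S$ above those of $U_L$ and $U_R$. Then $W$ is isotopic to a word $W'$ with $S$ inserted at a vertex $v$, the former apex of $E_\sfb$.

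These last exchanges occur below $v$, so $v$ remains in the face of $c$. By (I2), a path from $c$ to $v$ collapses to such a path in $\Gamma(W')$. Now (I1) moves $S$ to $c$.
\end{proof}

\begin{proposition}\label{prop:primes}
For each top cut $c$ of $W$ there is a decomposition
\[
W\sim(S_1\cdots S_m)^c\,W_0,\qquad m\ge0,
\]
in which the $S_i$ are prime and the face of $c$ in $W_0$ is a tree. The class of $W_0$ and the multiset of classes of the $S_i$ depend only on $c$ and the class of $W$. They are represented by restrictions of $W$ that can be found in polynomial time.
\end{proposition}

\begin{proof}
Repeated use of Lemma~\ref{lem:cluster} gives $W\sim S^cW_0$, with $S$ closed and the face of $c$ in $W_0$ a tree. It remains to factor $S$.

Suppose $S=\sfb S'$ is not prime. Removing the top vertex from its outer face leaves a connected graph, because the rest of the outer cycle joins the two neighbors of that vertex. This graph has positive cycle rank, and it is the face of $\cut0$ in $S'$. Lemma~\ref{lem:cluster} gives $S'\sim(S''\ot1)S'''$ with $S''$ closed and nonempty. Hence $S\sim S''(\sfb S''')$ is a product of two nonempty closed words. Induction on the number of events finishes the factorization.

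Let $K_i$ be the set of events of $S_i$. By (I2), the cycle space of the face of $c$ in the decomposition is generated by the outer cycles of the $S_i$. The winding vectors of that face therefore form the lattice spanned by the indicator vectors of the disjoint sets $K_i$. By Lemma~\ref{lem:transport}(a), $W$ has the same lattice.

The lattice determines the $K_i$: two events lie in the same $K_i$ exactly when their coordinates agree on the lattice and are not identically zero. This can be read from a cycle basis, using Lemma~\ref{lem:compute}. Finally, restriction respects isotopy. So $S_i$ is isotopic to the restriction of $W$ to the strands incident with $K_i$, and $W_0$ is isotopic to the restriction to the remaining strands.
\end{proof}

\begin{remark}
Closed words commute, by \eqref{eq:slide} and \eqref{eq:exchange}. Applied to a closed $W$, the proposition shows that closed framed braidoids form a free commutative monoid on the primes.
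\end{remark}

\subsection{Choosing the first event}

A schedule with at least one event is \emph{stable} if $s_1$ is undefined at every schedule reached from it by exchanges $s_i^{\pm1}$ with $i\ge2$. Informally, no event can overtake the first one on its left. A word is \emph{reduced at the top} if $\beta_0$ is the reduced representative of its coset under slides through $E_1$.

\begin{lemma}\label{lem:unique}
Two isotopic stable words that are reduced at the top have the same $\beta_0\in FB_n$, the same $E_1$, and isotopic tails.
\end{lemma}

\begin{proof}
Let $x,y$ be their schedules, and choose positive words $u,v$ with $xu=yv$ by Lemma~\ref{lem:confluence}. By stability, neither contains $s_1$, so both act on the tails alone. Hence the first events agree, and the initial braids lie in the same coset. Being reduced representatives, they are equal. The slide at $E_1$ relating the two resulting words is then trivial, so their tails have the same schedule.
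\end{proof}

\begin{proposition}\label{prop:stable}
Suppose $k\ge1$, and that either $W$ is prime or all its top faces are trees. Then a stable word isotopic to $W$ can be computed in polynomial time. If $W$ has at most $\ell$ letters after its first event, so does the result, and $\beta_0$ gains at most $5\ell(n+1)(3k+1)$ letters.
\end{proposition}

\begin{proof}
The hypothesis is invariant under isotopy, by Lemma~\ref{lem:transport}.

\emph{Testing stability.} Look for an event $Q$ that is accessible in the tail at some $(\lambda,\rho)$ with $\rho\le\lambda^+(E_1)$. The faces of the tail involved in this search are trees. Indeed, each is part of a top face of $W$. In the prime case it also misses the top vertex, which lies on the only cycle. So tethers in these faces are determined by their ends, and the search takes polynomial time.

If there is no such $Q$, then by Lemma~\ref{lem:transport}(d) there is none after any exchanges in the tail. Whenever $s_1$ is defined, \eqref{eq:factor} shows that the second event is such a $Q$. Hence $W$ is stable.

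\emph{Promoting an event.} Suppose $Q$ exists, and let $(a,b)$ be its type. If $Q$ is a birth, its tether is simple and has at most $k$ turns. Its rotation number is zero, so unless it is vertical it has consecutive turns of opposite signs. Apply Lemma~\ref{lem:straighten} in the tail until it is vertical, and regard it as a corridor whose two sides coincide.

In all cases we now have a corridor, which extends upward past the left of $E_1$. Let $U$ be the subword that starts with $E_1$ and ends just before $Q$. Apply Lemma~\ref{lem:split} to each side of the corridor. The part between the two sides has no events, so it is a braid and can be moved to the top. We obtain
\[
U\sim g(U_L\ot1_a\ot U_R),\qquad UQ\sim gQ'(U_L\ot1_b\ot U_R),
\]
where $Q'$ is the event $Q$ placed at the top of the corridor. We call this replacement a \emph{promotion}. It moves $Q$ upward one event at a time, the last exchange being $s_1$.

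The number of letters after the first event does not increase. The braid $g$, which is absorbed into $\beta_0$, consists of two reduced representatives with at most $2\ell$ letters each and the braid inside the corridor. It therefore has at most $5\ell$ letters. We repeat the test and the promotion until the word is stable.

\emph{Counting promotions.} Let $c$ be the top cut $\lambda^-$ of the current first event. A promotion can only decrease $c$, and a strict decrease lowers its rank. So $c$ changes at most $n$ times.

Consider consecutive promotions that leave $c$ unchanged. Each promoted event is then a birth with apex $c$. It has a tether of rotation number zero that consists of two stubs. In the graph $\Gamma^*$ for the last exchange of a promotion, the stub of the new birth lies to the left of the stub of the previous one. By Lemma~\ref{lem:transport}(b), these tethers form a strictly monotone sequence when transported to a common word. In particular they are distinct.

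In a tree there is at most one tether from $c$ to each birth. In the prime case the face is a cycle through $c$ with trees attached. At most one tether to a given birth avoids the edges of that cycle. The others form two families, according to the direction in which they follow it. Within a family each extra lap changes the rotation number by the same amount, $2$ or $-2$. So each birth has at most three tethers of rotation number zero.

There are thus at most $3k$ consecutive promotions with $c$ fixed, and at most $(n+1)(3k+1)$ promotions in all.
\end{proof}

\subsection{The normal form}

Order top cuts by rank, and then lexicographically by the normal forms of their reduced representatives. Every braid in the output below is written in its normal form in the framed braid group.

\paragraph{Algorithm 1: computing $N(W)$.}
\begin{enumerate}
\item If $W$ has no events, return the normal form of $\beta_0$.
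\item If $W$ is not prime and some top face has a cycle, let $c=g\cut j$ be the first top cut whose face has a cycle, with $g$ reduced. Find $S_1,\dots,S_m,W_0$ by Proposition~\ref{prop:primes}. Number the $S_i$ so that the words $N(S_i)$ are in lexicographic order, and return
\[
g\bigl(1_j\ot N(S_1)\cdots N(S_m)\ot1\bigr)g^{-1}\,N(W_0).
\]
\item Otherwise make $W$ stable by Proposition~\ref{prop:stable}. Slide $\pi(\beta_0)$ through the first event, so that the word becomes $gE_1W'$, reduced at the top. Return $gE_1\,N(W')$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 3 removes an event. Step 2 distributes the events among $W_0$ and at least one prime, and each prime goes directly to Step 3. Hence there are $O(k+1)$ recursive calls. Every step preserves the isotopy class, which proves (i) and the ``if'' part of (ii).

For the converse, use induction on $k$, treating primes first for each $k$. Isotopic words enter the same step, by Lemma~\ref{lem:transport}. In Step 1 their braids are equal. In Step 2 they select the same cut, and Proposition~\ref{prop:primes} shows that their pieces are isotopic up to order. In Step 3, Lemma~\ref{lem:unique} gives the same $gE_1$ and isotopic tails. In each case the outputs agree by induction.

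It remains to bound the sizes. There are at most $n+k$ strands at any height. Restricting, passing to a tail and promoting never increase the number of letters after the first event, so this number is at most $\ell$ in every call. The total number of letters passed down the recursion grows only through promotions. There are at most $k(n+k+1)(3k+1)$ of these, and each adds at most $5\ell$ letters. All words thus have polynomial length, and each call takes polynomial time by Lemma~\ref{lem:compute} and Propositions~\ref{prop:primes} and~\ref{prop:stable}.
\end{proof}

\section{From AR Track Data to Framed Braidoids}\label{sec:data}

\subsection{Extracting the word}

Interpolate each centroid track $\gamma(t)=(x(t),y(t))$ linearly over its own lifetime, with longitude $x$ continuous across the antimeridian. Assume that distinct tracks never occupy the same position at the same time, except at a common split or merge. Assume also that no end of a track has the same longitude as a non-incident track at that time.

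Project to the longitude--time plane, letting the southern track pass over. Listing crossings and events in time order gives a word. Multiple crossing points and tangencies can be resolved by a small perturbation. Events recorded at the same time step may be listed in any order, by \eqref{eq:exchange}.

Following \cite{Dia}, let $M$ be the moisture load and $\kappa$ its normalizing scale. Twists slide along a strand, so the increments of $\operatorname{round}(M/\kappa)$ along it add up to one integer,
\[
\operatorname{round}(M_{\rm end}/\kappa)-\operatorname{round}(M_{\rm start}/\kappa).
\]
This is the framing of the strand.

\subsection{Crossing signs}

Suppose track $a$ starts west of track $b$ and the two change order during one time step. Let $z_0,z_1$ be the values of $\gamma_b-\gamma_a$ at the beginning and end of the step. Suppose the crossing occurs after a fraction $\theta$ of the step, with $\gamma_b-\gamma_a=(0,\eta)$. Then
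\[
\theta\det(z_0,z_1)=(z_0)_x\,\eta,\qquad (z_0)_x>0.
\]
So $a$ passes over, giving $\sigma_j$, exactly when $\det(z_0,z_1)>0$. This is the usual rule for trajectory braids \cite{Th}.

\begin{remark}
The rule in \cite{Dia} uses instead the determinant $D$ of the two \emph{displacement} vectors, and $D$ does not determine the crossing. Let $a$ move from $(0,h)$ to $(2,h)$ while $b$ moves from $(1,0)$ to $(1,1)$. Then $D=2$ for every $h$, whereas $\det(z_0,z_1)=1-2h$. The tracks form $\sigma_1$ when $h=0$ and $\sigma_1^{-1}$ when $h=1$. Signs obtained from $D$ must be recomputed before Algorithm~1 is applied.
\end{remark}

\subsection{Position and timing errors}

Multiply time by a fixed reference speed, so that tracks are curves in Euclidean $3$-space. Consider a window whose only events are births and deaths. Its \emph{clearance} $\delta$ is the smaller of two distances: the least distance between distinct tracks, and the least distance in the longitude--time plane from an end of a track to another track.

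\begin{proposition}\label{prop:noise}
Move every point of every track by less than $\delta/2$. Suppose that the tracks remain monotone in time, that ends on the initial or final time slice stay on it, that the other ends stay inside the window, and that the framing integers are unchanged. Then $N$ is unchanged. The constant $1/2$ cannot be increased.
\end{proposition}

\begin{proof}
Interpolate linearly between the two families of parametrized curves. Monotonicity and the conditions on ends are preserved. Distances between points of different tracks change by less than $\delta$, both in space and in projection. Thus tracks never meet, and no end crosses the projection of another track. In general position this deformation is an isotopy of diagrams, so Theorem~\ref{thm:main} applies.

For sharpness, take two stationary tracks separated by $\delta$ in longitude. Bring them close to their midpoint, let them revolve once on a circle of radius $\varepsilon$, and return them. Each moves by at most $\delta/2+\varepsilon$, and the trivial braid becomes $\sigma_1^{\pm2}$.
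\end{proof}

This elementary bound allows births and deaths to change their order. For braids with a fixed set of strands, computation from approximate paths is studied in \cite{GuL}.

\section{Worked Examples}\label{sec:examples}

\begin{example}[A decay near a genesis]
One filament dies and another is born, with no strand between them. Depending on their timing and position, the episode is recorded as
\[
\sfd\,\sfb,\qquad(\sfb\ot1)(1\ot\sfd),\qquad\text{or}\qquad(1\ot\sfb)(\sfd\ot1).
\]
These words are related by exchanges, and the face graph of the first is the graph $\Gamma$ of Figure~\ref{fig:fold}. In the first word the birth is accessible to the left of the death, so it is promoted. This gives the second word, which is stable and is the normal form of all three.
\end{example}

\begin{example}[A short-lived third filament]
For $m\in\mathbb Z$, consider the untwisted word
\[
W_m=\sigma_1^m\,(1\ot\sfb\sfd\ot1)\,\sigma_1^{-m}.
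\]
Two filaments wind around each other, a third appears and disappears between them, and the first two unwind. The persistent filaments form the trivial braid for every $m$. The words $W_m$ and $W_{-m}$ also have equal crossing counts and no framing variation, so the indicators proposed in \cite{Dia} agree on them.

By (I2), the only top cut whose face has a cycle is $\sigma_1^m\cut1$. These cuts are distinct, because the stabilizer of $\cut1$ in $FB_2$ consists of twists. Hence the $W_m$ are pairwise non-isotopic, and Step 2 of Algorithm~1 records $m$. The third filament crosses neither of the others, yet it preserves the record of their winding.
\end{example}

\section{Topological Interpretation and Implications}\label{sec:discussion}

\subsection{What the normal form records}

Every isotopy invariant of a framed braidoid is a function of $N$. Conversely, any statistic computed from $N$, such as its number of crossings, is an isotopy invariant and inherits the error bound of Proposition~\ref{prop:noise}. The raw crossing count lacks this property, since a small perturbation can create cancelling crossings. The prime factors identify the groups of short-lived filaments that can be detached from the rest of an episode.

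\subsection{Relationship to planar diagram methods}

Directed exchanges, and the separate treatment of detached components through their faces, come from the crossing-free theory of \cite{DV1}. There the faces can be read from the given diagram. The new ingredient here is the graph of all cuts, in which hidden gaps can be found and then opened without adding crossings between events. The proofs use only that no event lacks both incoming and outgoing strands, so Theorem~\ref{thm:main} holds for any finite list of such event types.

\subsection{Limitations and future directions}

The results are mathematical. We have processed no reanalysis data and make no claim about predictive skill. The invariant classifies the braidoid model, whose forbidden moves depend on the projection to longitude, and it retains only the net moisture change along each strand. Allowing strands to slide over splits and merges, or allowing non-monotone deformations as in the tangloid category of \cite{AL}, leads to different equivalence problems that are not treated here.

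We have not optimized the running time. Natural next steps are an implementation and a measurement of the clearance in existing AR catalogs. The latter would show how often Proposition~\ref{prop:noise} certifies an observed episode.

\section{Conclusion}

Framed braidoids with births, deaths, splits and merges have a normal form that is computable in polynomial time and decides isotopy. The framed braid description of Atmospheric Rivers therefore extends from a fixed set of persistent filaments to whole life cycles, and any two recorded episodes can be compared exactly within this model.

\begin{thebibliography}{99}
\bibitem{AL} H.~B. Albeladi and S. Lambropoulou, Diagrammatic categories and algebras of tangloids and braidoids, arXiv:2609.37524 (2026).
\bibitem{Deh} P. Dehornoy, Efficient solutions to the braid isotopy problem, \emph{Discrete Appl. Math.} 156 (2008), 3091--3112.
\bibitem{DV1} A. Delpeuch and J. Vicary, Normalization for planar string diagrams and a quadratic equivalence algorithm, \emph{Log. Methods Comput. Sci.} 18(1) (2022), article 10.
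\bibitem{DV2} A. Delpeuch and J. Vicary, The word problem for braided monoidal categories is unknot-hard, arXiv:2105.04237 (2021).
\bibitem{Dia} I. Diamantis, A topological framework for Atmospheric River interaction using framed braids, arXiv:2601.00354 (2026).
\bibitem{Ep} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.
\bibitem{GW} B. Guan and D.~E. Waliser, Tracking atmospheric rivers globally: spatial distributions and temporal evolution of life cycle characteristics, \emph{J. Geophys. Res. Atmos.} 124 (2019), 12523--12552.
\bibitem{GL} N. G\"ug\"umc\"u and S. Lambropoulou, Braidoids, \emph{Israel J. Math.} 242 (2021), 955--995; arXiv:1908.06053.
\bibitem{GuL} A. Guillemot and P. Lairez, Computing braids from approximate data, arXiv:2601.23073 (2026).
\bibitem{JS} A. Joyal and R. Street, The geometry of tensor calculus, I, \emph{Adv. Math.} 88 (1991), 55--112.
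\bibitem{KS} K.~H. Ko and L. Smolinsky, The framed braid group and 3-manifolds, \emph{Proc. Amer. Math. Soc.} 115 (1992), 541--551.
\bibitem{St} J.~R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.
\bibitem{Th} J.-L. Thiffeault, Braids of entangled particle trajectories, \emph{Chaos} 20 (2010), 017516.
\bibitem{ZN} Y. Zhu and R.~E. Newell, A proposed algorithm for moisture fluxes from atmospheric rivers, \emph{Mon. Weather Rev.} 126 (1998), 725--735.
\end{thebibliography}

\end{document}
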